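\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{\bf Feedback Design and Cheap Talk\\ beyond the Uniform--Binary Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A firm designs public feedback about an employee's potential, and the employee then advises a manager through cheap talk. For binary potential and a uniform project state, Kishishita and Tsujita (2026) prove that no disclosure is optimal on at most two intervals of priors. We determine how far this bound extends. The answer depends on the sign of an explicit index $\kappa$ of the preferences and the density of the state. First, for every distribution of potential and every Beta$(1,k)$ density, no disclosure is confined to two identified message counts if $\kappa>0$, and occurs at every interior message count otherwise. Second, for every smooth positive density and small conflicts, there are at most two no-disclosure intervals if $\kappa>0$, but their number is unbounded if $\kappa<0$. The latter case arises with a perfectly aligned manager and log-concave densities arbitrarily close to the uniform. Third, we characterize optimal feedback for an arbitrary distribution of potential and prove uniqueness when that distribution is atomless.
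\begin{description}
\item[Keywords:] Information design; Cheap talk; Feedback; Small bias
\item[JEL Classification:] D82, D83, D23.
\end{description}
\end{abstract}

\newpage
\section{Introduction}

A firm that assesses its employees must decide how much of the assessment to announce. An announcement helps a manager fit the assignment to the employee. It also changes how much the employee wants to oversell a project, and hence how much the manager can learn from her. When should the firm say nothing?

\citet{KT}, henceforth KT, answer this question when potential takes two values and the project state is uniformly distributed. Their main characterization (Proposition 3 of their paper) shows that no disclosure is optimal on at most two intervals of priors, so that the optimal policy has at most five regions. The bound is striking because the equilibrium number of messages may change arbitrarily often as beliefs vary. Its proof, however, computes common tangents of the parabolas that are special to the uniform model. One would like the same theorem for every distribution of potential and every well-behaved density of the state.

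We show that the restriction on potential can be removed, that the statement for all densities is false, and that one number separates the two outcomes. This number is
\[
\kappa=\frac{\alpha_R(2-\alpha_R)}{(\alpha_S-\alpha_R)^2}+c(f),
\]
where $\alpha_S$ and $\alpha_R$ are the weights that the employee and the manager put on potential, and $c(f)$ is an explicit functional of the density $f$ of the state. For the uniform density $c(f)=1/3$, so KT's assumption $0<\alpha_R<2$ implies $\kappa>0$.

There are three results. The first covers all Beta$(1,k)$ densities, all distributions of potential, and conflicts of any size. If $\kappa>0$, no disclosure can be optimal at only two message counts. One is determined by the lowest possible potential and the other by the highest. If $\kappa\le0$, no disclosure is optimal for some prior at every interior message count. For the uniform density, this gives the exact range of preferences on which KT's bound holds and locates their two intervals.

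The second result covers every smooth positive density. For small conflicts, there are at most two no-disclosure intervals if $\kappa>0$. If $\kappa<0$, there is one for every interior message count, and their number grows like the inverse square root of the smallest possible bias. The negative case is not exotic. Whatever the preferences, it occurs for some truncated exponential densities, and for log-concave densities that are uniformly as close to the uniform as one wishes.

The third result describes optimal feedback for an arbitrary distribution of potential when $\kappa>0$. In the uniform model, the firm reveals all types above a cutoff and uses finitely many grades below it. No two grades lead to the same number of messages, and each pool of types is split between at most two grades. The optimum is unique if the prior is atomless. Apart from the revealed top, the same holds for smooth densities and small conflicts.

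The main technical difficulty is that equilibria have no closed form outside the uniform model. A first-order approximation does not suffice, because the first-order loss is linear in the bias $b$ and so is unaffected by feedback. The comparison between neighboring message counts is decided at order $b^3$. We overcome this by interpolating the equilibrium loss smoothly in the number of messages. This yields an exact decomposition of the loss into a smooth trend and a square that vanishes once for each message count.

Three points are left unresolved. For Beta densities other than the uniform, we bound the number of message counts, but do not prove that the no-disclosure set is connected at each count. For general smooth densities, the bound of two is proved for small conflicts; at larger conflicts we obtain only a finite bound on the message counts. We also do not settle $\kappa=0$ for general smooth densities.

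Section~\ref{sec:model} sets out the model and Section~\ref{sec:eq} studies the communication game. Section~\ref{sec:beta} solves the Beta benchmark, Section~\ref{sec:main} contains the main results, and Section~\ref{sec:end} concludes. All proofs are in the Appendix.

\paragraph{Related literature:} The model is that of KT, who combine \citet{CS} with \citet{KG}. The other closest paper is \citet{JR}, which also takes the state to be uniform and whose main cheap-talk results take the conflict to be binary. Jain and Roy write the value of cheap talk as the mediation value of \citet{GHPS} minus ``scallops'' that vanish at ``touch points.'' They deduce that no disclosure is suboptimal between two touch points, and they construct optimal policies that skip message counts. We adopt their terms. Our location argument is a one-sided refinement of theirs, and our main contribution is to establish a scallop decomposition for non-uniform densities and to compute the curvature of its trend. Both papers note that thresholds between message counts are never optimal interior beliefs.

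On the communication side, \citet{Dilme} gives the first-order approximation of equilibria with a small bias, which reappears as the leading term of our analysis. Our loss identity is a weighted version of the envelope computation in \citet{GHPS}. The Beta$(1,k)$ family has linear tail expectations, a property exploited in a different cheap-talk model by \citet{DS}. Lemma~\ref{lem:add} is due to \citet{CKS}, and our interpolation rests on the error expansion of \citet{Gragg} for one-step numerical methods.

Finally, with many types the design problem is one of linear persuasion \citep{Kolotilin,DM}. \citet{KMS} and \citet{ABSY} show that, under an atomless prior, \emph{some} solution to such a problem has at most two posterior means in each pool. Here \emph{every} solution has this form, and we identify the message counts it uses.

\section{Model}\label{sec:model}

There are a designer $0$ (the firm), a sender $S$ (the employee), and a receiver $R$ (the manager).

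\paragraph{Communication game:} The sender observes a state $\omega\in[0,1]$ with density $f$ and sends a costless message. The receiver then takes an action $y\in\mathbb R$. Player $i$ obtains $-(y-\omega-\alpha_i\theta)^2$, where the potential $\theta$ is independent of $\omega$ and observed by neither party. We set $\alpha_0=1$ and assume only that $d:=\alpha_S-\alpha_R>0$. We consider two classes of densities:
\begin{itemize}
\item \emph{Beta densities}, $f(\omega)=k(1-\omega)^{k-1}$ with $k>0$;
\item \emph{smooth densities}, which are $C^\infty$ and strictly positive on $[0,1]$.
\end{itemize}
The uniform density belongs to both.

\paragraph{Feedback design:} We measure potential in units of bias. Let $F$ be the distribution of $d\theta$ and $\mu$ its mean. Its support is compact, with smallest point $L>0$ and largest point $H>L$, and is otherwise arbitrary. Thus our $L$ and $H$ are those of KT multiplied by $d$. The designer may choose any public signal $s$ about $\theta$.

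\paragraph{Timing of the game:} The designer commits to a signal, and its realization is announced. The sender then observes $\omega$ and speaks, and the receiver acts.

\paragraph{Equilibrium concept:} Each realization of $s$ is followed by a perfect Bayesian equilibrium, selected as in KT.

\begin{assumption}[Equilibrium selection]
After each signal, the players use an equilibrium with the maximal number of induced actions.
\end{assumption}

\section{Equilibrium of the Communication Game}\label{sec:eq}

\subsection{Equilibrium Characterization}

After signal $s$, the players face a quadratic cheap-talk game with bias $b=d\,\E[\theta|s]$. By \citet{CS}, an equilibrium with $n$ messages is described by cutoffs $0=\omega_0<\dots<\omega_n=1$ such that the conditional means $y_i=\E[\omega\,|\,\omega_{i-1}\le\omega\le\omega_i]$ satisfy
\begin{equation}\label{eq:ic}
y_{i+1}-\omega_i=\omega_i-y_i+2b,\qquad i=1,\dots,n-1.
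\end{equation}
The receiver's actions are $y_i+\alpha_R\E[\theta|s]$. Every interval but the first is longer than $2b$, so the maximal number of messages satisfies $N(b)\le 1+1/(2b)$.

\begin{lemma}[Chen, Kartik and Sobel: Adding a message]\label{lem:add}
If an $n$-message equilibrium has $y_1>2b$, an $(n+1)$-message equilibrium exists. Hence any selected equilibrium has $y_1\le2b$.
\end{lemma}

Let $u=\omega-y_i$ on the $i$th interval. The communication loss is $\E[u^2]$, and $\cL(b)$ denotes its value in the selected equilibrium. Define
\[
\psi(\omega)=\frac{1}{3f(\omega)^{1/3}}\int_\omega^1f^{1/3},\qquad
q(\omega)=\frac1{f(\omega)^{2/3}}\int_0^\omega f^{2/3},\qquad
\gamma=f(0)\psi(0).
\]

\begin{lemma}[Loss identity]\label{lem:identity}
In every equilibrium,
\begin{equation}\label{eq:identity}
\E[u^2]=2b\,\E[\psi]-\gamma b^2+\gamma(y_1-b)^2-R,
\end{equation}
where $R=2\E[u^2\psi'-u\psi]+4b\,\E[u\psi']$ and $\psi,\psi'$ are evaluated at $\omega$.
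\end{lemma}

\subsection{The Designer's Problem}

The designer's expected payoff is $-\E[\cL(b)]-\E[(\alpha_R\E[\theta|s]-\theta)^2]$. Up to the constant $-\E[\theta^2]$, it equals $\E[W(b)]$, where
\[
W(b)=Ab^2-\cL(b),\qquad A=\frac{\alpha_R(2-\alpha_R)}{d^2}.
\]
A distribution $G$ of $b$ on $[L,H]$ is induced by some signal if and only if
\[
D(x):=\int_L^x(F-G)\ge0\quad\text{for all }x\in[L,H],\qquad D(H)=0;
\]
see \citet{Kolotilin}. An optimum exists whenever $W$ is continuous.

Let $\cM(L,H)$ be the set of $x\in(L,H)$ at which $W$ has a \emph{supporting line}, that is, an affine $\lambda\ge W$ on $[L,H]$ with $\lambda(x)=W(x)$.

\begin{lemma}[No-disclosure set]\label{lem:M}
If $\mu\in\cM(L,H)$, no disclosure is optimal. Conversely, if no disclosure is optimal, then $\mu\in\cM(L,H')$ for every $H'\in(\mu,H]$ such that $W$ is continuous on $[L,H']$.
\end{lemma}

For continuous $W$, therefore, no disclosure is optimal exactly when $\mu\in\cM(L,H)$, whatever the shape of $F$. The following property of $\cL$ will let us describe this set.

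\begin{definition}[Scallop form]
The loss has \emph{scallop form} if there are thresholds $\tau_{n_0}>\tau_{n_0+1}>\cdots\to0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item On the \emph{cell} $C_n=[\tau_{n+1},\tau_n)$, the selected equilibrium is unique and has $n$ messages. The loss is continuous on $(0,\tau_{n_0})$.
\item On $C_n$ we have $\cL=\cL^*+\rho_n^2$, where the \emph{trend} $\cL^*$ is $C^2$ and does not depend on $n$.
\item The function $\rho_n$ is continuous on the closure of $C_n$, and its difference quotients are bounded below by a positive constant. It vanishes at an interior point $b_n$ of $C_n$, called the \emph{touch point}.
\end{enumerate}
We set $b_{n_0-1}=\infty$.
\end{definition}

\section{Benchmark Case: Beta Densities}\label{sec:beta}

For a Beta density, $\psi=(1-\omega)/(k+2)$ is affine. The remainder $R$ in \eqref{eq:identity} then vanishes, which gives an exact formula for the loss.

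\begin{proposition}[Scallop form for Beta densities]\label{prop:beta}
For every $k>0$, the loss has scallop form with $n_0=1$, $\tau_1=\infty$, and
\[
\cL^*(b)=\frac{k}{k+2}\left(\frac{2b}{k+1}-b^2\right),\qquad
\rho_n(b)=\sqrt{\frac k{k+2}}\,\bigl(b-y_1^n(b)\bigr),
\]
where $y_1^n(b)$ is the lowest conditional mean in the unique $n$-message equilibrium.
\end{proposition}

For these densities we put $c(f)=k/(k+2)$, so that $(\cL^*)''=-2c(f)$.

The case $k=1$ is the scallop lemma of \citet{JR}. There $\tau_n=1/(2n(n-1))$ and $b_n=1/(2n^2)$. Writing $\kappa=A+1/3$, we have on $C_n$
\begin{equation}\label{eq:uniform}
W(b)=W_n(b):=-\frac1{12n^2}-\frac{n^2-3\kappa}{3}\,b^2 .
\end{equation}
Since $W_n-W_{n-1}=\frac{2n-1}3(\tau_n^2-b^2)$, it follows that $W=\max_nW_n$, as in Lemma 2 of KT.

\section{Main Analysis}\label{sec:main}

\subsection{Preliminaries}

For a smooth density, define
\begin{equation}\label{eq:c}
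c(f)=\gamma+\frac{8}{135}f'(1)\,q(1)^2+\frac8{15}\,\E\bigl[q\,(2+q')\,\psi''\bigr],
\qquad t^*=\int_0^1\frac{d\omega}{\sqrt{8q(\omega)}}.
\end{equation}
For the uniform density this again gives $c(f)=1/3$.

\begin{proposition}[Scallop form for smooth densities]\label{prop:smooth}
For every smooth density, the loss has scallop form for some $n_0$. Moreover, $\cL$ is $C^\infty$ on each cell, with $\cL''(b)\ge\delta/b$ for a constant $\delta>0$. As $b\downarrow0$,
\[
(\cL^*)''(b)\to-2c(f),\qquad N(b)\sqrt b\to t^*,
\]
and
\begin{equation}\label{eq:expansion}
\cL(b)=2b\,\E[\psi]-c(f)\,b^2+\gamma(y_1-b)^2+O(b^{5/2}).
\end{equation}
\end{proposition}

In both classes of densities, let
\[
\kappa=A+c(f),\qquad P(b)=Ab^2-\cL^*(b).
\]
Then $W=P-\rho_n^2$ on $C_n$. The designer's payoff lies below $P$ and meets it at the touch points. We work in two cases.

\begin{description}
\item[Case B.] The density is Beta and $0<L<H$ are arbitrary. Here $P''=2\kappa$.
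\item[Case S.] The density is smooth, $\kappa\ne0$, and $H\le\bar b$. Here $\bar b\in(0,\tau_{n_0})$ is a constant, depending only on $f$ and $A$, such that on $(0,\bar b]$ the sign of $P''$ is that of $\kappa$ and $W''<0$ on every cell. Proposition~\ref{prop:smooth} guarantees that such a constant exists.
\end{description}

\subsection{When Is No Disclosure Optimal?}

\begin{proposition}[Two message counts, or all of them]\label{prop:main}
In Case B or Case S, the set $\cM=\cM(L,H)$ contains no threshold $\tau_n$, and the following hold.
\begin{enumerate}
\item If $\kappa>0$, then $\cM$ meets at most two cells. More precisely, every $\mu\in\cM\cap C_n$ satisfies
\begin{equation}\label{eq:location}
b_{n+1}<L<\mu\le b_n\qquad\text{or}\qquad b_n\le\mu<H<b_{n-1}.
\end{equation}
\item If $\kappa\le0$, then $\cM$ contains every touch point in $(L,H)$. It therefore has at least $N(L)-N(H)-1$ connected components.
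\item Suppose the density is uniform, or Case S holds. Then $\cM\cap C_n$ is empty or an interval. Hence $\cM$ consists of at most two intervals if $\kappa>0$. If $\kappa<0$, each touch point in $(L,H)$ lies in the interior of its own interval, and the number of intervals is asymptotic to $t^*/\sqrt L$ as $L\downarrow0$ with $H$ fixed.
\end{enumerate}
\end{proposition}

For the uniform density, the two-interval bound thus holds for all $L$ and $H$ if and only if
\[
|\alpha_R-1|<\sqrt{1+d^2/3}.
\]
By \eqref{eq:location}, the only message counts at which no disclosure can then be optimal are
\begin{equation}\label{eq:counts}
n_L=\bigl\lfloor(2L)^{-1/2}\bigr\rfloor\qquad\text{and}\qquad n_H=\bigl\lceil(2H)^{-1/2}\bigr\rceil .
\end{equation}
The five-region example of KT has $n_L=3$ and $n_H=2$, and shows that the bound is attained.

\paragraph{Proof sketch of Proposition~\ref{prop:main}:} To the right of a touch point, $W$ is falling away from $P$. A supporting line there starts below $P$ and has a weakly smaller slope. If $P$ is strictly convex, the line stays below $P$ from then on, so it would cut $W$ at the next touch point. That touch point must therefore exceed $H$. The symmetric argument applies to the left of a touch point. If instead $P$ is concave, its tangent at any touch point supports $W$.

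\medskip
The sign of $\kappa$ also gives a criterion that involves no restriction on $H$.

\begin{corollary}[Boundedness]\label{cor:bounded}
Let $f$ be smooth and $\kappa\neq0$. For given $L$ and $H$, count the values that $N(\mu)$ takes over the priors at which no disclosure is optimal. This count is bounded over all $0<L<H$ if and only if $\kappa>0$.
\end{corollary}

For Beta densities, $\kappa$ can be negative only if the manager's preferences differ substantially from the firm's. For smooth densities, the shape of $f$ alone can make it negative.

\begin{proposition}[Failure of the two-interval bound]\label{prop:fail}
The constant $c(f)$ tends to $-\infty$ along each of the following families of smooth log-concave densities:
\begin{enumerate}
\item $f\propto e^{-\beta\omega}$, as $\beta\to\infty$;
\item $f\propto\exp(-\omega^j/\sqrt j)$, as the integer $j\to\infty$. These densities converge uniformly to $1$.
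\end{enumerate}
Hence, for all $\alpha_S>\alpha_R$, including $\alpha_R=1$, each family contains a density for which the number of no-disclosure intervals is unbounded over $0<L<H$.
\end{proposition}

To illustrate, take $\alpha_R=1$ and $d=8/3$, the preferences in KT's five-region example, so that $A=9/64$. For $f\propto e^{-4\omega}$, formula \eqref{eq:exp} in the Appendix gives $c(f)\simeq-0.204$. Thus $\kappa\simeq-0.064$, and no bound on the number of regions holds.

\subsection{Optimal Feedback Design}

We next describe the optimum for an arbitrary prior. For a feasible $G$, call each connected component $(L',H')$ of $\{D>0\}$ a \emph{pool}. At a point where $D$ vanishes, the signal reveals on which side of that point $d\theta$ lies. Types are therefore mixed only within the closure of a pool.

For the uniform density, let $\tau^*=\tau_m$, where $m$ is the least positive integer with $m^2>3\kappa$. If $3\kappa$ is not a perfect square, \eqref{eq:uniform} shows that $W$ is strictly concave on the cells below $\tau^*$ and strictly convex on the others. In Case S, let $\tau^*=\infty$.

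\begin{proposition}[Structure of optimal feedback]\label{prop:structure}
Let $\kappa>0$. Suppose that the density is uniform and $3\kappa$ is not a perfect square, or that Case S holds. Then, for every prior $F$, every optimal $G$ has the following properties.
\begin{enumerate}
\item Its restriction to any cell below $\tau^*$ is zero or a single atom.
\item Every pool $(L',H')$ contains one or two points of the support of $G$. These points belong to $\cM(L',H')$, so their message counts are given by \eqref{eq:location} with $L',H'$ in place of $L,H$.
\item If the support of $G$ meets $[\tau^*,H]$, and $\hat b$ is its smallest point there, then every type with $d\theta>\hat b$ is revealed.
\item If $F$ is atomless, $G$ is the unique optimum.
\end{enumerate}
\end{proposition}

The excluded values of $\kappa$ are those for which $W$ is constant on a cell, so that information within that cell is irrelevant. With two types, we obtain KT's characterization on a larger domain, together with a closed-form replacement for the supremum in their test of full disclosure.

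\begin{corollary}[Binary potential]\label{cor:binary}
Let $F$ be supported on $\{L,H\}$, and let $\kappa>0$.
\begin{enumerate}
\item Suppose the density is uniform, or Case S holds. If full disclosure is suboptimal, then $\cM$ consists of one or two intervals, at least one of them nondegenerate. On each maximal interval of $(L,H)\setminus\cM$, it is optimal to induce the two endpoints of that interval. The policy thus has at most five regions.
\item For the uniform density, full disclosure is suboptimal if and only if
\[
(n^2-3\kappa)(H-L)^2>3\Bigl(\sqrt{W(L)-W_n(L)}+\sqrt{W(H)-W_n(H)}\Bigr)^2
\]
for some positive $n\in\{n_L,n_H\}$.
\end{enumerate}
\end{corollary}

\subsection{Summary and Managerial Implications}

\paragraph{The decision to withhold needs little information about the workforce:} Only the mean and the range of potential matter. When $\kappa>0$, silence can be optimal only if the mean lies outside the span of the touch points in that range, or at its edge.

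\paragraph{Grades should differ in the communication they support:} Below $\tau^*$, two grades that lead to the same number of messages should be merged. In the uniform model, detailed evaluations are reserved for the top, where communication is already coarse.

\paragraph{The distribution of projects matters:} With a truncated exponential state, the firm may switch between silence and partial disclosure arbitrarily often as the workforce improves, even if the manager shares its objective.

\section{Concluding Remarks}\label{sec:end}

The bound of two no-disclosure intervals does not depend on potential being binary, and it is not special to the uniform density. It follows from the convexity of the curve through the designer's payoffs at the touch points. That convexity is measured by $\kappa$, and log-concavity of the density does not guarantee it. A sharp bound for general densities at large conflicts remains open.

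\appendix
\section{Omitted Proofs}

Throughout, $\phi=\log f$. Differentiating the definitions of $\psi$ and $q$ gives
\begin{equation}\label{eq:odes}
3\psi'=-1-\phi'\psi,\qquad q'=1-\tfrac23\phi'q .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:add}}

Let $\bar y(a,a')$ be the mean of $\omega$ on $[a,a']$, with $\bar y(a,a)=a$. For $0=z_0\le z_1\le\dots\le z_{n+1}=1$, put
\[
B_i(z)=\tfrac12\bigl[\bar y(z_{i-1},z_i)+\bar y(z_i,z_{i+1})\bigr]-b,\qquad i=1,\dots,n.
\]
The map $B$ is continuous and nondecreasing, and $B_1\le\dots\le B_n\le1-b$. At $(z_1,\dots,z_n)=(0,\omega_1,\dots,\omega_{n-1})$ we have $B_1=y_1/2-b>0$ and $B_i=z_i$ for $i\ge2$. The iterates of $B$ from this point therefore increase to a fixed point with $z_1>0$. At a fixed point, $\bar y(z_i,z_{i+1})\ge z_i+2b$ for $i\ge1$. So all $n+1$ intervals are nondegenerate and \eqref{eq:ic} holds. \qed

\subsection{Proof of Lemma~\ref{lem:identity}}

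The function $V=(u+b)^2$ of $\omega$ is continuous by \eqref{eq:ic}. It satisfies $V'=2(u+b)$ between cutoffs, and $V(0)=(y_1-b)^2$. By \eqref{eq:odes}, $-(f\psi)'=f(1+2\psi')$, and $f\psi$ vanishes at $1$. Hence $\E[1+2\psi']=\gamma$, and integration by parts gives
\[
\E\bigl[(u+b)^2(1+2\psi')\bigr]=\gamma(y_1-b)^2+2\E[(u+b)\psi].
\]
Since $\E[u]=0$, the left side equals $\E[u^2]+2\E[u^2\psi']+4b\,\E[u\psi']+\gamma b^2$. Rearranging yields \eqref{eq:identity}. \qed

\subsection{Proof of Lemma~\ref{lem:M}}

If $\lambda$ supports $W$ at $\mu$, every feasible $G$ satisfies $\int W\,dG\le\int\lambda\,dG=W(\mu)$.

Conversely, suppose $\mu\notin\cM(L,H')$. The concave envelope of $W$ on $[L,H']$ then exceeds $W$ at $\mu$. So some two-point distribution $\nu$ with mean $\mu$ has $\int W\,d\nu>W(\mu)$, and by continuity its two points can be taken in $(L,H')$. Under no disclosure, $D>0$ on $(L,H)$. Hence $(1-\eta)\delta_\mu+\eta\nu$ is feasible for small $\eta>0$, and it is strictly better. \qed

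\subsection{Proof of Proposition~\ref{prop:beta}}

\paragraph{Step 1. Uniqueness and monotonicity.} The variable $1-\omega$ has density $kz^{k-1}$. Its mean $\bar z(a,a')$ on $[a,a']$ is nondecreasing and homogeneous of degree one. In terms of $z_i=1-\omega_{n-i}$, condition \eqref{eq:ic} reads
\begin{equation}\label{eq:z}
\bar z(z_{i-1},z_i)+\bar z(z_i,z_{i+1})=2(z_i-b).
\end{equation}
Let $z$ and $z'$ be $n$-message equilibria at biases $b$ and $b'$, and let $r=\max_{1\le i\le n}z_i/z_i'$. If $r>1$, the maximum is attained at some $i<n$. Then \eqref{eq:z} gives $z_i-b\le r(z_i'-b')$, that is, $r\le b/b'$. Thus $r\le\max\{1,b/b'\}$ in all cases.

It follows that the $n$-message equilibrium is unique, and that its $z_i$ are continuous and nondecreasing in $b$. So $y_1^n=1-\bar z(z_{n-1},1)$ is continuous and nonincreasing.

\paragraph{Step 2. Thresholds.} We show by induction that an $n$-message equilibrium exists exactly when $b<\tau_n$, and that $y_1^n(b)\to0$ as $b\uparrow\tau_n$ if $n\ge2$. For $n=1$, take $\tau_1=\infty$.

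Given the claim for $n$, the function $y_1^n(b)-2b$ is strictly decreasing, positive near $0$, and negative near $\tau_n$. Let $\tau_{n+1}$ be its zero. By Lemma~\ref{lem:add}, an $(n+1)$-message equilibrium exists for $b<\tau_{n+1}$.

Conversely, let $z$ be an $(n+1)$-message equilibrium at $b$. By homogeneity, $(z_0,\dots,z_n)/z_n$ is an $n$-message equilibrium at $b/z_n$. Equation \eqref{eq:z} at $i=n$ gives $z_n-\bar z(z_{n-1},z_n)>2b$, so $y_1^n(b/z_n)>2b/z_n$. Therefore $b<b/z_n<\tau_{n+1}$. In particular, $z_n\to1$ and $y_1^{n+1}\to0$ as $b\uparrow\tau_{n+1}$. This completes the induction. The bound on $N(b)$ implies $\tau_n\to0$.

\paragraph{Step 3. The loss.} Since $\psi$ is affine and $u$ has mean zero on each interval, $\E[u\psi]=\psi'\E[u^2]$ and $R=0$. Also $\gamma=k/(k+2)$ and $\E[\psi]=\gamma/(k+1)$, so \eqref{eq:identity} gives the stated formulas. Across $C_n$, the function $\rho_n$ rises from $-\sqrt\gamma\,\tau_{n+1}$ to $\sqrt\gamma\,\tau_n$, with difference quotients at least $\sqrt\gamma$. This proves property (c) and the continuity of $\cL$. \qed

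\subsection{Proof of Proposition~\ref{prop:smooth}}

We begin with a fact about difference schemes. The expansion in its proof is due to \citet{Gragg}; see also \citet[Section II.8]{HNW}.

\begin{lemma}[Smooth interpolation]\label{lem:interp}
Let $Y(x,h)$ be a compactly supported $C^\infty$ map from $\mathbb R^p\times\mathbb R$ to $\mathbb R^p$. Let $S_h(x)=x+hY(x,h)$, and let $e_0(x,\sigma)$ be the flow of $Y(\cdot,0)$ at time $\sigma$. Then $S_h^i(x)=e_0(x,ih)+O(h)$ uniformly for $0\le ih\le2$. Moreover, there is a $C^\infty$ map $\Xi(x,h)$ such that
\[
\Xi(x,0)=e_0(x,1),\qquad \Xi(x,1/n)=S_{1/n}^n(x)\quad\text{for all }n\ge1.
\]
\end{lemma}

\begin{proof}
We seek $e=\sum_{j=0}^rh^je_j(x,\sigma)$, with $e_j(x,0)=0$ for $j\ge1$, such that
\[
e(x,\sigma+h,h)-S_h(e(x,\sigma,h))=O(h^{r+2}).
\]
For $j\ge1$, the coefficient of $h^{j+1}$ vanishes if $\partial_\sigma e_j=D_xY(e_0,0)e_j+g_j$, where $g_j$ is a smooth expression in $e_0,\dots,e_{j-1}$ and their derivatives. These linear equations determine smooth functions $e_j$ one after another. The map $S_h$ has Lipschitz constant $1+O(h)$. Summing the one-step errors therefore gives $S_h^i(x)=e(x,ih,h)+O(h^{r+1})$ for $ih\le2$. The case $r=0$ is the first claim.

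By Borel's lemma, there is a smooth $\Xi^0(x,h)$ whose Taylor series in $h$ is $\sum_jh^je_j(x,1)$, and which equals $x$ for $x$ outside a compact set. Then $\Delta_n=S^n_{1/n}-\Xi^0(\cdot,1/n)$ is $O(n^{-r})$ in the supremum norm for every $r$. By the chain rule and the discrete Gronwall inequality, the derivatives of $\Delta_n$ of any fixed order are bounded uniformly in $n$. The interpolation inequality $\|\Delta\|_{C^j}^2\le C_j\|\Delta\|_{C^0}\|\Delta\|_{C^{2j}}$ now shows that every derivative of $\Delta_n$ is $O(n^{-r})$ for every $r$.

Take a smooth $\chi$ supported in $(-1,1)$ with $\chi(0)=1$, and put
\[
\Xi(x,h)=\Xi^0(x,h)+\sum_{n\ge1}\Delta_n(x)\,\chi\bigl(4n^2(h-1/n)\bigr).
\]
The summands have disjoint supports, and the series converges with all its derivatives.
\end{proof}

\paragraph{Step 1. Write the equilibrium as a difference scheme.} Extend $f$ to a positive smooth function on $\mathbb R$. On $[z,z+\ell]$, write the conditional mean as $y=z+\ell\,m(z,\ell)$, and write $\int_z^{z+\ell}(\omega-y)^2f=\ell^3K(z,\ell)$. The functions $m$ and $K$ are smooth, with $0<m<1$ and
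\[
m(z,\ell)=\tfrac12+\tfrac1{12}\phi'(z)\ell+O(\ell^2),\qquad K(z,0)=\tfrac1{12}f(z).
\]
Put $\eps=\sqrt b$. If consecutive intervals have lengths $\eps v$ and $\eps v^+$, and the first starts at $z$, then \eqref{eq:ic} becomes
\begin{equation}\label{eq:scaled}
v^+m(z+\eps v,\eps v^+)=v\bigl(1-m(z,\eps v)\bigr)+2\eps.
\end{equation}
The left side is strictly increasing in $v^+$. For bounded $(z,v)$ and small $\eps$, the implicit function theorem gives the unique solution $v^+=v+\eps J(z,v,\eps)$, where $J$ is smooth and $J(z,v,0)=4-\phi'(z)v^2/3$. Consider the scheme
\begin{equation}\label{eq:scheme}
(z,v,w)\mapsto(z,v,w)+\eps\bigl(v,\ J(z,v,\eps),\ v^3K(z,\eps v)\bigr),
\end{equation}
started at $(0,v_0,0)$. By \eqref{eq:scaled}, $v\ge0$ implies $v^+>0$. So an orbit with $v_0>0$ describes an $n$-message equilibrium exactly when $z=1$ after $n$ steps. Its loss is then $bw$.

\paragraph{Step 2. Solve the limit equation and interpolate.} The limit of \eqref{eq:scheme} is
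\[
\dot z=v,\qquad \dot v=4-\tfrac13\phi'(z)v^2,\qquad \dot w=\tfrac1{12}f(z)v^3 .
\]
Along a solution, $\frac{d}{dt}(v^2f^{2/3})=8f^{2/3}\dot z$. Hence
\begin{equation}\label{eq:integral}
v^2=8q(z)+v_0^2\bigl(f(0)/f(z)\bigr)^{2/3}.
\end{equation}
Call the solution with $v_0=0$ the \emph{reference solution}. It has $v>0$ for $t>0$, and it reaches $z=1$ at time $t^*$. At its initial point $(\dot z,\dot v)=(0,4)$, so the variational equation gives $\partial z/\partial v_0=\dot z/4$ along it. Also, integrating $\dot w=f v^2\dot z/12$ by means of \eqref{eq:integral} shows that
\begin{equation}\label{eq:w}
w=\tfrac23\E[q]+\tfrac14\gamma v_0^2\qquad\text{when }z=1.
\end{equation}

Now write $\eps=th$ and append $t$ as a constant coordinate. Then \eqref{eq:scheme} has the form $S_h$ of Lemma~\ref{lem:interp}. We cut off $Y$ outside a neighborhood of the reference solution, continued slightly beyond $t^*$. By the first claim of the lemma, this does not affect nearby orbits for small $h$.

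Apply the implicit function theorem to the equation ``the $z$-coordinate of $\Xi$ equals $1$'' at $(v_0,t,h)=(0,t^*,0)$, and substitute $h=\eps/t$. We obtain smooth functions $\upsilon(t,\eps)$ and $\Lambda(t,\eps)$ near $(t^*,0)$ with the following property. Whenever $\eps>0$ and $(n\eps,\eps)$ is near $(t^*,0)$, the only small $v_0$ whose orbit has $z=1$ after $n$ steps is $\upsilon(n\eps,\eps)$, and that orbit ends with $w=\Lambda(n\eps,\eps)$. The computations above give
\begin{equation}\label{eq:limits}
\upsilon(t^*,0)=0,\qquad \upsilon_t(t^*,0)=-4,\qquad \Lambda(t,0)=\tfrac23\E[q]+\tfrac14\gamma\,\upsilon(t,0)^2 .
\end{equation}
In particular, there is a smooth $t_0(\eps)$ with $t_0(0)=t^*$ such that, locally, $\upsilon(t,\eps)$ has the sign of $t_0(\eps)-t$.

\paragraph{Step 3. Identify the selected equilibrium.} By Lemma~\ref{lem:add}, a selected equilibrium has $y_1\le2b$, so $v_0=O(\eps)$. Its orbit is therefore within $O(\eps)$ of the reference solution up to a time slightly beyond $t^*$. Since the reference solution crosses $z=1$ only at $t^*$, we have $N(b)\eps\to t^*$. Thus $v_0=\upsilon(N(b)\eps,\eps)$, which gives uniqueness and $N(b)<t_0(\eps)/\eps$. Conversely, the largest integer $n<t_0(\eps)/\eps$ has $\upsilon(n\eps,\eps)>0$ and yields an equilibrium. Hence $N(b)$ is this integer.

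The function $t_0(\eps)/\eps$ is strictly decreasing for small $\eps$. For large $n$, define $\tau_n$ by $t_0(\sqrt{\tau_n})=n\sqrt{\tau_n}$. Then $N=n$ on $C_n$, and there $\cL(b)=b\Lambda(n\eps,\eps)$.

At $b=\tau_n$, the $n$-step orbit starts with $v_0=0$. Its first step leaves $z$ and $w$ at zero, so the remaining steps form the $(n-1)$-message equilibrium, which has $y_1=2b$ by \eqref{eq:scaled}. Consequently,
\begin{equation}\label{eq:match}
\Lambda(n\eps,\eps)=\Lambda((n-1)\eps,\eps)\qquad\text{at }\eps=\sqrt{\tau_n}.
\end{equation}
This proves property (a). It also shows that $y_1$ moves continuously from $2b$ to $0$ across each cell, so that $y_1=b$ somewhere in the cell.

\paragraph{Step 4. Complete the square.} By \eqref{eq:limits}, $\Lambda_t(t^*,0)=0$ and $\Lambda_{tt}(t^*,0)=8\gamma>0$. So $\Lambda(\cdot,\eps)$ has a smooth local minimizer $t_1(\eps)$. Taylor's formula about it gives
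\[
\Lambda(t,\eps)=M(\eps)+Z(t,\eps)^2
\]
near $(t^*,0)$, where $M$ and $Z$ are smooth, $Z(t_1(\eps),\eps)=0$, and $Z_t>0$. Put
\[
\cL^*(b)=bM(\sqrt b),\qquad \rho_n(b)=\eps Z(n\eps,\eps).
\]
This gives property (b).

On the closure of $C_n$ we have $n\eps=t^*+O(\eps)$, so $\rho_n=O(\eps^2)$. Furthermore,
\[
\frac{d\rho_n}{d\eps}=Z+n\eps Z_t+\eps Z_\eps\to t^*Z_t(t^*,0)>0,\qquad \frac{d^2\rho_n}{d\eps^2}=O(\eps^{-1}).
\]
As functions of $b$, therefore, $\rho_n'$ is at least a positive multiple of $\eps^{-1}$, and $\rho_n''=O(\eps^{-3})$. It follows that $(\rho_n^2)''$ is at least a positive multiple of $1/b$ for large $n$.

At $\tau_n$, we have $\rho_n^2=\rho_{n-1}^2$ by \eqref{eq:match}, and $\rho_n>\rho_{n-1}$ because $Z_t>0$. Hence $\rho_n(\tau_n)>0>\rho_{n-1}(\tau_n)$. Each $\rho_n$ thus changes sign inside its cell, which proves property (c).

\paragraph{Step 5. Compute the curvature of the trend.} By Step 3 and \eqref{eq:integral}, the equilibrium interval containing $\omega$ has length $\ell$ with $\ell^2=8b\,q(\omega)+O(b^{3/2})$, uniformly in $\omega$. Conditional on this interval, whose mean is $y$, the error $u$ has mean zero and moments
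\[
\E[u^2]=\frac{\ell^2}{12}+O(\ell^3),\qquad \E[u^3]=-\frac{\phi'(y)\ell^4}{120}+O(\ell^5),\qquad \E[u^4]=\frac{\ell^4}{80}+O(\ell^5).
\]
Expanding $\psi$ about $y$, the conditional contribution of the interval to $R$ is
\[
\psi''\E[u^3]+\tfrac23\psi'''\E[u^4]+4b\,\psi''\E[u^2]+O(b^{5/2})
=\frac{\ell^4}{120}(\psi'''-\phi'\psi'')+\frac{b\ell^2}3\psi''+O(b^{5/2}).
\]
Therefore
\[
R=\tfrac8{15}\,b^2\,\E\bigl[q^2(\psi'''-\phi'\psi'')+5q\psi''\bigr]+O(b^{5/2}).
\]
By \eqref{eq:odes}, $(fq^2)'=f(2q-\phi'q^2/3)$ and $\psi''(1)=\phi'(1)/9$. Integrating the term in $\psi'''$ by parts turns the expectation into
\[
\tfrac19f'(1)q(1)^2+\E\bigl[\psi''(3q-\tfrac23\phi'q^2)\bigr]=\tfrac19f'(1)q(1)^2+\E[q(2+q')\psi''].
\]
Thus $R=(c(f)-\gamma)b^2+O(b^{5/2})$, and \eqref{eq:expansion} follows from \eqref{eq:identity}.

Finally, let $g(\eps)=M(\eps)-2\E[\psi]+c(f)\eps^2$. At touch points $\cL^*=\cL$, so \eqref{eq:expansion} gives $g\ge-C\eps^3$ there. At points where $y_1=b$, the inequality $\cL^*\le\cL$ gives $g\le C\eps^3$. Both sets of points accumulate at zero, so the smooth function $g$ has vanishing Taylor coefficients of orders $0$, $1$ and $2$. Hence
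\[
\cL^*(b)=2b\,\E[\psi]-c(f)b^2+b^{5/2}\tilde g(\sqrt b)
\]
with $\tilde g$ smooth, and $(\cL^*)''\to-2c(f)$. Together with Step 4, this gives $\cL''\ge\delta/b$ on every cell once $n_0$ is large. \qed

\subsection{Proof of Proposition~\ref{prop:main}}

\paragraph{Step 1. Exclude thresholds.} By property (c), near a threshold $\tau\in(L,H)$ we have $(W-P)(x)\ge(W-P)(\tau)+\eta|x-\tau|$ for some $\eta>0$. Since $P$ is differentiable, no line supports $W$ at $\tau$.

\paragraph{Step 2. The case $\kappa>0$.} Let $\lambda$ support $W$ at $\mu\in C_n$. The function $g=\lambda-P$ is strictly concave on $[L,H]$. It satisfies $g(\mu)=-\rho_n(\mu)^2\le0$, and $g\ge0$ at every touch point in $[L,H]$.

If $\mu>b_n$, then for $x$ slightly below $\mu$ we have $g(x)\ge-\rho_n(x)^2\ge g(\mu)$. So $g'(\mu)\le0$. Symmetrically, $\mu<b_n$ implies $g'(\mu)\ge0$. Including the case $\mu=b_n$, one of the following therefore holds.
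\begin{itemize}
\item $\mu\ge b_n$ and $g'(\mu)\le0$. Then $g<0$ on $(\mu,H]$, so this interval contains no touch point, and $b_{n-1}>H$.
\item $\mu\le b_n$ and $g'(\mu)\ge0$. Then $g<0$ on $[L,\mu)$, and $b_{n+1}<L$.
\end{itemize}
This is \eqref{eq:location}. Since $b_n$ is strictly decreasing in $n$, each alternative holds for at most one $n$.

\paragraph{Step 3. The case $\kappa\le0$.} Now $P$ is concave. Its tangent at a touch point lies above $P\ge W$ and meets $W$ at that point. Each of the $N(L)-N(H)-1$ cells strictly between those of $L$ and $H$ contains a touch point, and by Step 1 these points lie in distinct components of $\cM$.

\paragraph{Step 4. Connectedness within a cell.} Under the hypothesis of part 3, $W$ is smooth on each cell, and is either concave or strictly convex there. A strictly convex cell does not meet $\cM$.

In a concave cell, let $\mu_1<\mu<\mu_2$ with $\mu_1,\mu_2\in\cM$. The tangent at $\mu$ lies above $W$ on $[\mu_1,\mu_2]$. At $\mu_2$ it is weakly higher than the tangent at $\mu_2$, and it has a weakly larger slope. It therefore lies above that tangent, and hence above $W$, on $[\mu_2,H]$. The same reasoning applies on $[L,\mu_1]$, so $\mu\in\cM$.

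If $\kappa<0$, then $P$ is strictly concave and $W$ is concave on a neighborhood of each $b_n\in(L,H)$. Outside this neighborhood, the common tangent of $P$ and $W$ at $b_n$ exceeds $W$ by a positive margin. So the tangents at nearby points also support $W$. The number of intervals lies between $N(L)-N(H)-1$ and $N(L)-N(H)+1$, and $N(L)\sim t^*/\sqrt L$. \qed

\subsection{Proof of Corollary~\ref{cor:bounded}}

If $\kappa<0$, apply part 2 of Proposition~\ref{prop:main} with $H=\bar b$ and $L\downarrow0$.

Suppose $\kappa>0$ and no disclosure is optimal. If $\mu<\bar b$, Lemma~\ref{lem:M} gives $\mu\in\cM(L,\min\{H,\bar b\})$, which allows at most two message counts. If $\mu\ge\bar b$, then $N(\mu)\le1+1/(2\bar b)$. \qed

\subsection{Proof of Proposition~\ref{prop:fail}}

For the first family, put $r=e^{\beta/3}$. Then
\[
\psi=\frac{1-e^{\beta\omega/3}/r}{\beta},\qquad q=\frac{3(e^{2\beta\omega/3}-1)}{2\beta}.
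\]
The three terms of \eqref{eq:c} are
\[
\frac{r^3-r^2}{r^3-1},\qquad -\frac{2(r^2-1)^2}{15(r^3-1)},\qquad -\frac{2r^2}{15(r^3-1)}\int_1^{r^2}\frac{(x-1)(x+2)}{x^2}\,dx .
\]
Their sum is
\begin{equation}\label{eq:exp}
c(f)=\frac{15r^2(r-1)-2(2r^4-5r^2+3+2r^2\log r)}{15(r^3-1)},
\end{equation}
which is asymptotic to $-4r/15$ as $\beta\to\infty$.

For the second family, $f\to1$ uniformly. So $\gamma$ and $q$ are bounded, $q(1)\to1$, and $\psi\le C(1-\omega)$. Since $\phi'=-\sqrt j\,\omega^{j-1}$,
\[
|\phi'|(1-\omega)\le j^{-1/2},\qquad \int_0^1|\phi'|=\int_0^1|\phi''|(1-\omega)=j^{-1/2}.
\]
By \eqref{eq:odes}, $\psi'$ is bounded, $q'=O(\sqrt j)$, and $3\psi''=-\phi''\psi-\phi'\psi'$. Hence $\int|\psi''|=O(j^{-1/2})$, and the expectation in \eqref{eq:c} is bounded. Since $f'(1)\sim-\sqrt j$, we obtain $c(f)\sim-\frac8{135}\sqrt j$.

In either family, $\kappa=A+c(f)$ is eventually negative, and part 3 of Proposition~\ref{prop:main} applies. \qed

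\subsection{Proof of Proposition~\ref{prop:structure}}

\paragraph{Step 1. One atom per concave cell.} Moving all the mass in a cell to its mean preserves feasibility. If $W$ is strictly concave on the cell, this strictly raises the payoff unless the mass was already a single atom.

\paragraph{Step 2. Pools.} If a pool contained no support point of $G$, then $D'=F-G$ would be nondecreasing on it. A convex function that vanishes at both ends of an interval is nowhere positive on it, a contradiction.

Let $I$ be a compact subinterval of a pool $(L',H')$ with a support point in its interior. Let $\nu$ be any measure on $I$ with the same mass and mean as $G|_I$. The perturbation $G+\eta(\nu-G|_I)$ changes $D$ only on $I$, and only by $O(\eta)$. Since $D$ is bounded away from zero on $I$, the perturbation is feasible for small $\eta>0$. So $G|_I$ maximizes $\int W\,d\nu$ among such measures. By concavification, it is carried by the set on which a single line $\lambda\ge W$ on $I$ meets $W$.

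Every support point in the interior of $I$ is thus supported by $\lambda$. By Proposition~\ref{prop:main} applied to $I$, these points are not thresholds and lie in at most two cells. A line cannot support $W$ inside a strictly convex cell, or twice inside a strictly concave one. So there are at most two such points, and $\lambda$ is the tangent at each. Letting $I$ increase to $(L',H')$ proves part 2.

\paragraph{Step 3. Revelation at the top.} No line supports $W$ at an interior point $x\ge\tau^*$. By Step 2, no support point in $[\tau^*,H]$ lies in a pool. In particular $D(\hat b)=0$, and there is no pool above $\hat b$, since it would contain a support point. Hence $D=0$ on $[\hat b,H]$.

For every $x\ge\hat b$ this says that $\E[(d\theta-x)^+]=\E[(b-x)^+]$, which is equality in Jensen's inequality conditional on the signal. Almost surely, then, the posterior has no mass strictly on both sides of any rational $x\ge\hat b$. So every type above $\hat b$ is revealed.

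\paragraph{Step 4. Uniqueness.} Let $F$ be atomless, and let $G_1$ and $G_2$ be optimal. Their average $G$ is optimal, with $D=(D_1+D_2)/2$.

If $D(x)=0$, then $x$ minimizes each $D_i$, extended by zero outside $[L,H]$. The one-sided derivatives give $G_i(x)\le F(x)\le G_i(x-)$. Thus $G_1$ and $G_2$ are continuous at $x$ and both equal $F(x)$.

On each pool of $G$, it follows that $G_1$ and $G_2$ have the same mass and mean as $F$. By Step 2 they are carried there by a common set of at most two points, so they coincide. \qed

\subsection{Proof of Corollary~\ref{cor:binary}}

With a binary prior, every distribution on $[L,H]$ with mean $\mu$ is feasible. The optimal value is the concave envelope of $W$, which equals $W$ on $\cM$ and is affine on each complementary interval. The number of intervals and the supports in part 1 now follow from Proposition~\ref{prop:main}.

For nondegeneracy we use KT's argument. If $\cM$ were finite, the envelope would be piecewise affine. It has no kink at a point of $\cM$, because $W$ is differentiable there. It would therefore be affine, and full disclosure would be optimal.

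For part 2, full disclosure is suboptimal exactly when $W$ exceeds, somewhere, the chord $\lambda$ joining its values at $L$ and $H$. In that case a maximizer of $W-\lambda$ belongs to $\cM$, so by \eqref{eq:counts}, $W_n$ exceeds $\lambda$ for some $n\in\{n_L,n_H\}$. The converse holds because $W\ge W_n$. For $L<b<H$,
\[
\frac{W_n(b)-\lambda(b)}{(b-L)(H-b)}=\frac{n^2-3\kappa}3-\frac1{H-L}\left[\frac{W(L)-W_n(L)}{b-L}+\frac{W(H)-W_n(H)}{H-b}\right].
\]
The infimum of the bracket over $b$ is
\[
\frac{\bigl(\sqrt{W(L)-W_n(L)}+\sqrt{W(H)-W_n(H)}\bigr)^2}{H-L},
\]
which gives the stated inequality. \qed

\end{document}
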